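# A short proof of the norm approximation for the mean-field Fröhlich dynamics

Claude

*Autonomous unpublished manuscript*

**Abstract.** Leopold proved that the Fröhlich dynamics of $N$ bosons is approximated in norm, with error $N^{-1/8}$, by the Landau–Pekar equations and a Bogoliubov evolution. We give a short proof by showing directly that the exact fluctuation vectors form a Cauchy sequence in $N$. The proof uses no truncated dynamics, no higher moments and no ultraviolet cutoffs. It also constructs the Bogoliubov evolution, and it gives the rate $N^{-1/6}$ under weaker hypotheses.

## 1. The result

### Setting

Let $\mathcal G=\mathcal F\otimes\mathcal F$, where $\mathcal F$ is the bosonic Fock space over $L^2=L^2(\mathbb R^3)$. The first factor describes particles, with annihilation operators $b_x$, number operator $\mathcal N_b$, second quantization $d\Gamma$ and kinetic energy $T=d\Gamma(-\Delta)$. The second describes phonons, with operators $a_k$ and $\mathcal N_a$. We write $\xi^{(m)}$ for the component of $\xi$ in the sector $\mathcal G^{(m)}=\{\mathcal N_b=m\}$. Let $Q$ be the form domain of $T+\mathcal N_a+\mathcal N_b$, so that $Q\subset\mathcal G\subset Q^*$. We take $t\ge0$; negative times are treated in the same way.

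Put $G_k(x)=|k|^{-1}e^{-2\pi ikx}$ and
$$\widehat\Phi(x)=\int\big(\overline{G_k(x)}\,a_k+G_k(x)\,a_k^*\big)\,dk,\qquad \Phi_\varphi(x)=2\operatorname{Re}\int\overline{G_k(x)}\,\varphi(k)\,dk .$$
The Fröhlich Hamiltonian on $\mathcal G^{(N)}$ is defined by the quadratic form
$$H_N=\sum_{j=1}^N\big(-\Delta_j+N^{-1/2}\widehat\Phi(x_j)\big)+\mathcal N_a .$$
The Landau–Pekar equations are
$$i\dot\psi_t=h_t\psi_t,\qquad i\dot\varphi_t=\varphi_t+\sigma_t, \tag{1}$$
where $\|\psi_0\|_2=1$ and
$$\sigma_t(k)=\langle\psi_t,G_k\psi_t\rangle,\qquad h_t=-\Delta+\Phi_{\varphi_t}-\mu_t,\qquad \mu_t=\tfrac12\langle\psi_t,\Phi_{\varphi_t}\psi_t\rangle=\operatorname{Re}\langle\sigma_t,\varphi_t\rangle .$$
Their energy is $\mathcal E=\langle\psi_0,(-\Delta+\Phi_{\varphi_0})\psi_0\rangle+\|\varphi_0\|_2^2$.

Let $q_t=1-|\psi_t\rangle\langle\psi_t|$, and let $\mathcal G_{\perp\psi_t}\subset\mathcal G$ be the closed subspace in which every particle is orthogonal to $\psi_t$. Define the Weyl operator $W_t=\exp\big(\sqrt N(a^*(\varphi_t)-a(\varphi_t))\big)$ and the excitation map $U_t:\mathcal G^{(N)}\to\mathcal G$,
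$$U_t=\bigoplus_{m=0}^N\binom Nm^{1/2}q_t^{\otimes m}\otimes\langle\psi_t|^{\otimes(N-m)} . \tag{2}$$
This is an isometry onto $\mathbf 1_{\mathcal N_b\le N}\,\mathcal G_{\perp\psi_t}$. For $\xi\in\mathcal G_{\perp\psi_t}$ one has $U_t^*\xi=\sum_{m=0}^N\psi_t^{\otimes(N-m)}\otimes_s\xi^{(m)}$.

The Bogoliubov equation is
$$i\dot\chi_B=\big(d\Gamma(h_t)+\mathcal N_a+K_t+K_t^*\big)\chi_B,\qquad \chi_B(0)=\chi, \tag{3}$$
with
$$K_t=\iint (q_tG_k\psi_t)(x)\,(a_k^*+a_{-k})\,b_x^*\,dx\,dk .$$
As in [L], solutions belong to $C([0,\infty);\mathcal G)\cap L^\infty_{\rm loc}([0,\infty);Q)$, and the equation holds in $Q^*$.

### Previous results

Leopold, Mitrouskas and Seiringer [LMS] derived (1) at the level of reduced densities, and Gautier [G] gave a derivation by Wigner measures. The norm approximation is the main theorem of Leopold [L, Theorem 1.4]:

> Let $(\psi_0,\varphi_0)\in H^3\times L^2_2$, where $L^2_2=L^2((1+k^2)^2dk)$. Let $\chi\in\mathcal G_{\perp\psi_0}$ be normalized, with $\|(\mathcal N_a^3+\mathcal N_b^3+T)^{1/2}\chi\|\le\widetilde C$. Then
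> $$\|e^{-itH_N}W_0U_0^*\chi-W_tU_t^*\chi_B(t)\|\le Ce^{Cf(t)}N^{-1/8},$$
> where $f(t)=\int_0^t(\|\psi_s\|_{H^3}^2+\|\varphi_s\|_{L^2_2}^2)\,ds$ and $C$ depends only on $\widetilde C$ and $\mathcal E$.

I know of no other proof of this theorem and no better rate for this model. For the renormalized Nelson model, [FLLM] obtain the rate $N^{-1/4}\sqrt{\ln N}$, using a dressing transformation and a third-moment hypothesis.

### What is new

**Theorem 1.** *Let $(\psi_0,\varphi_0)\in H^2\times L^2$ with $\|\psi_0\|_2=1$, and let $\chi\in Q\cap\mathcal G_{\perp\psi_0}$. Then (3) has a unique solution, $\chi_B(t)\in\mathcal G_{\perp\psi_t}$, and for all $N\ge1$*
$$\big\|e^{-itH_N}W_0U_0^*\chi-W_tU_t^*\chi_B(t)\big\|\le Ce^{CF(t)}N^{-1/6}\,\big\|(1+T+\mathcal N_a+\mathcal N_b)^{1/2}\chi\big\| .$$
*Here $C$ depends only on $\mathcal E$, and*
$$F(t)=\int_0^t\|\psi_s\|_{H^2}\,ds\le C\big(\|\psi_0\|_{H^2}\,t+t^2\big).$$

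This contains Leopold's theorem, because $F\le f$ and $\mathcal N_a+\mathcal N_b\le\mathcal N_a^3+\mathcal N_b^3$. The other theorem of [L], on reduced densities, is recovered in Section 6.

The main contribution is the simpler proof. The exact fluctuation generator differs from the Bogoliubov generator by roughly $\sqrt{\mathcal N_b/N}$ times the energy, so an energy bound alone appears insufficient. The proof in [L] therefore constructs a truncated Bogoliubov evolution and propagates its second and third moments. It then compares this evolution with each of the other two, optimizing four ultraviolet cutoffs and the truncation level. We replace all of this by one differential inequality, (12) below. There are three simplifications.

1. **A weighted distance replaces the moment estimates.** We measure the distance between two fluctuation vectors with the weight $(1-\mathcal N_b/M)_+$. Inserting the weight costs $1/M$ times the energy. On its support, the generators differ by $\sqrt{M/N}$ times the energy. The energy bound is therefore enough.
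2. **We compare $N$ with $N'$.** The only many-body propagators used are the groups $e^{-itH_N}$. The existence of $\chi_B$, its energy bound and the property $\chi_B(t)\in\mathcal G_{\perp\psi_t}$ all follow by taking a limit. The abstract existence theorem [LNS, Theorem 8] used in [L] is not needed.
3. **One integral controls the singular interaction.** It also controls the time derivative of the interaction using only $\dot\psi_t\in L^2$. This removes the $H^3$ theory of [L, Appendix B].

### Credit and tools

The excitation map is due to Lewin, Nam, Serfaty and Solovej [LNSS] and was adapted to particle–field systems in [FLMP]. Proposition 5 is the energy estimate of [L], based on the method of [LNS]; we prove it in full under weaker regularity. Lemma 2 uses the Cauchy–Schwarz argument of Frank and Schlein [FS, Lemma 10]. The weight is a form of localization in the number of excitations, which is used for Bose gases, together with truncated dynamics, in [NN, NS, BDN].

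No result of [L] is used. Besides textbook facts on Sobolev spaces, quadratic forms and Weyl operators, we use the following.

- **(A)** [FG, Lemma 2.1] For data in $H^1\times L^2$, (1) has a unique global solution in that space, conserving $\|\psi_t\|_2$ and $\mathcal E$. (The conventions of [FG] differ by a rescaling and a phase.)
- **(B)** [K, SG] Suppose self-adjoint operators $L_t$ have a common domain $\mathcal D$, and $t\mapsto L_tg$ is $C^1$ for each $g\in\mathcal D$. Then $i\dot g_t=L_tg_t$ has a $C^1$ solution with values in $\mathcal D$ for each $g_0\in\mathcal D$.
- **(C)** [T, Ch. III, Lemma 1.2] If $u,v\in L^2_{\rm loc}(Q)$ and $\dot u,\dot v\in L^2_{\rm loc}(Q^*)$, then $\langle u,v\rangle$ is absolutely continuous and obeys the product rule. The same holds for the triple $H^1\subset L^2\subset H^{-1}$.
- **(D)** [LNSS, Proposition 4.2] A one-particle operator $O$ with $\langle\psi,O\psi\rangle=0$ satisfies the algebraic identity
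$$U\sum_{j=1}^NO_j=\Big[d\Gamma(qOq)+b^*(qO\psi)\sqrt{N-\mathcal N_b}+\sqrt{N-\mathcal N_b}\;b(qO^*\psi)\Big]U .$$

From now on, constants $C$ depend only on $\mathcal E$, and we often omit the index $t$.

## 2. The classical and the quantum field

### The Landau–Pekar flow

Sobolev's inequality gives $\|\Phi_\varphi\|_6\le C\|\varphi\|_2$. Hence
$$\|\Phi_\varphi g\|_2\le C\|\varphi\|_2\,\|g\|_2^{1/2}\|\nabla g\|_2^{1/2}. \tag{4}$$
Conservation of energy then gives $\|\psi_t\|_{H^1}+\|\varphi_t\|_2+|\mu_t|\le C$. By (4) and duality, $\|\sigma_t\|_2\le C$ and $\|\sigma_t-\sigma_s\|_2\le C\|\psi_t-\psi_s\|_2$. Thus $\varphi\in C^1(L^2)$ and $\|\dot\varphi_t\|_2\le C$.

By (4), fact (B) applies to $L_t=-\Delta+\Phi_{\varphi_t}$ with $\mathcal D=H^2$ and $g_0=\psi_0$. Its solution is $g_t=e^{-i\int_0^t\mu}\psi_t$, since the difference of two solutions has constant norm. Therefore
$$\psi\in C(H^2)\cap C^1(L^2),\qquad \|\dot\psi_t\|_2+|\dot\mu_t|\le C\|\psi_t\|_{H^2}. \tag{5}$$
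Since $\|(L_{t+\delta}-L_t)g_t\|_2\le C\delta$, we have $\|g_{t+\delta}-g_t\|_2\le\|g_\delta-g_0\|_2+C\delta t$. Dividing by $\delta$ and letting $\delta\to0$ gives $\|L_tg_t\|_2\le\|L_0g_0\|_2+Ct$. So $\|\psi_t\|_{H^2}\le C(\|\psi_0\|_{H^2}+t)$, which proves the bound on $F$ in Theorem 1.

### The field operator

For $u,v\in L^2(\mathbb R^3;\mathcal G)$, the field is the Hermitian form
$$\langle u,\widehat\Phi v\rangle=\mathfrak a(u,v)+\overline{\mathfrak a(v,u)},\qquad \mathfrak a(u,v)=\int\langle G_ku,a_kv\rangle\,dk .$$
Let $\lambda\ge1$, and put $D=(\lambda^2-\Delta_x)^{1/2}$, $S=(1+\mathcal N_a)^{1/2}$ and $\kappa=(2\pi/\lambda)^{1/2}$.

**Lemma 2.** *For $u,v\in L^2(\mathbb R^3;\mathcal G)$, $g\in L^2$ and $\zeta\in\mathcal G$,*
$$|\langle u,\widehat\Phi v\rangle|\le\kappa\big(\|Su\|\,\|Dv\|+\|Du\|\,\|Sv\|\big), \tag{6}$$
$$|\langle u,\widehat\Phi(g\otimes\zeta)\rangle|\le2\kappa\,\|Du\|\,\|g\|_2\,\|S\zeta\| . \tag{7}$$
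*The $k$-integrals converge absolutely whenever the norms on the right are finite.*

*Proof.* Let $\omega(p)=(\lambda^2+4\pi^2p^2)^{1/2}$ be the symbol of $D$. Distinguishing whether $|k|$ or $|p\pm k|$ is smaller, we find
$$\int\frac{dk}{|k|^2\,\omega(p\pm k)^2}\le2\int\frac{dk}{|k|^2\,\omega(k)^2}=\kappa^2 .$$
By Plancherel's theorem, $\mathfrak a(u,v)=\iint|k|^{-1}\langle\hat u(p+k),a_k\hat v(p)\rangle\,dp\,dk$. The modulus of the integrand is at most
$$\frac{\|S\hat u(p+k)\|}{|k|\,\omega(p)}\cdot\omega(p)\,\|S^{-1}a_k\hat v(p)\| .$$
Since $\int\|S^{-1}a_k\zeta\|^2dk\le\|\zeta\|^2$, Cauchy–Schwarz gives $|\mathfrak a(u,v)|\le\kappa\|Su\|\|Dv\|$. This proves (6).

If $v=g\otimes\zeta$, the modulus of the integrand is also at most
$$\frac{|\hat g(p)|}{|k|\,\omega(p+k)}\cdot\omega(p+k)\,\|\hat u(p+k)\|\,\|a_k\zeta\| .$$
Hence $|\mathfrak a(u,v)|\le\kappa\|g\|_2\|Du\|\|S\zeta\|$. Together with the first bound, applied to $\mathfrak a(v,u)$, this proves (7). ∎

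Taking $\lambda$ large in (6) shows that the interaction in $H_N$ is an infinitesimal form perturbation of $T+\mathcal N_a$. Thus $H_N$ is self-adjoint, with form domain $Q\cap\mathcal G^{(N)}$.

## 3. The fluctuation Hamiltonians

Give $Q$ the norm
$$\|\xi\|_Q^2=\langle\xi,A\xi\rangle,\qquad A=T+\mathcal N_a+\lambda^2(\mathcal N_b+1),$$
and let $\|\cdot\|_*$ be the norm of operators $Q\to Q^*$. A bounded function of $\mathcal N_b$ acts on $Q$ and $Q^*$ with norm at most its supremum norm.

Write $b\xi$ for the function $x\mapsto b_x\xi$. The form of $K$ is
$$\langle\eta,K\xi\rangle=\sum_{m\ge1}\big\langle qb\eta^{(m)},\widehat\Phi(\psi\otimes\xi^{(m-1)})\big\rangle .$$
Define also $V=d\Gamma(\Phi_\varphi-\mu)$ and
$$\langle\eta,Y\xi\rangle=\sum_{m\ge1}\Big(m^{-1/2}\big\langle qb\eta^{(m)},\widehat\Phi\,qb\xi^{(m)}\big\rangle-m^{1/2}\big\langle\psi\otimes\eta^{(m)},\widehat\Phi(\psi\otimes\xi^{(m)})\big\rangle\Big).$$
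For $1\le N\le\infty$, put $n=\min(\mathcal N_b/N,1)$ and
$$\mathbb H_N(t)=T+\mathcal N_a+V+K\sqrt{1-n}+\sqrt{1-n}\,K^*+\sqrt n\,Y .$$
For $N=\infty$ we have $n=0$, so $\mathbb H_\infty$ is the Bogoliubov Hamiltonian in (3).

**Lemma 3.** *One can fix $\lambda$, depending only on $\mathcal E$, so that the following hold for all $1\le N\le\infty$.*

*(a) $\ \frac12A\le\mathbb H_N+\lambda^2(\mathcal N_b+1)\le\frac32A$.*

*(b) The map $t\mapsto\mathbb H_N(t)$ is $C^1$ in $\|\cdot\|_*$, and $\|\dot{\mathbb H}_N\|_*\le C\|\psi_t\|_{H^2}$.*

*(c) For bounded functions $\theta$, $\ \|[\mathbb H_N,\theta(\mathcal N_b)]\|_*\le C\sup_m|\theta(m+1)-\theta(m)|$.*

*(d) For $M\ge1$, $\ \|\mathbf 1_{\mathcal N_b\le M}(\mathbb H_N-\mathbb H_\infty)\|_*\le C\sqrt{M/N}$.*

*Proof.* Until $\lambda$ is fixed, constants do not depend on it. Each term in the sums for $K$ and $Y$ has the form
$$\pm\sqrt m\,\langle J\zeta,\widehat\Phi J'\zeta'\rangle. \tag{8}$$
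Here $\zeta=\eta^{(m)}$, the vector $\zeta'$ is $\xi^{(m-1)}$ or $\xi^{(m)}$, and each of $J,J'$ is either $m^{-1/2}qb$ or $\psi\otimes(\cdot)$. For either map and any $\zeta$ in sector $m-1$ or $m$,
$$\|SJ\zeta\|\le\|\zeta\|_Q,\qquad \sqrt m\,\|DJ\zeta\|\le C\|\zeta\|_Q . \tag{9}$$
The first bound holds because $J$ is a contraction on these sectors and commutes with $S$. The second follows from $\|Db\zeta\|\le\|\zeta\|_Q$, $\|D\psi\|_2\le C\lambda$ and $\lambda\sqrt m\|\zeta\|\le\|\zeta\|_Q$.

(a) By (6) and (9), the term (8) is bounded by $C\kappa\|\zeta\|_Q\|\zeta'\|_Q$. Summing over $m$ with Cauchy–Schwarz gives $\|K\|_*+\|Y\|_*\le C\kappa$. By (4), $|\langle\eta,V\xi\rangle|\le C\|b\eta\|\|Db\xi\|$, so $\|V\|_*\le C/\lambda$. Fix $\lambda$ so large that $\|V\|_*+2\|K\|_*+\|Y\|_*\le\frac12$.

(b) The vector $\dot J\zeta$ equals
$$-m^{-1/2}\big(\dot\psi\otimes b(\psi)\zeta+\psi\otimes b(\dot\psi)\zeta\big)\qquad\text{or}\qquad\dot\psi\otimes\zeta .$$
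It is thus a sum of at most two products $g\otimes\rho$ with $\|g\|_2\|S\rho\|\le\|\dot\psi\|_2\|\zeta\|_Q$. By (7) and (9), the derivative of (8) is bounded by $C\|\dot\psi\|_2\|\zeta\|_Q\|\zeta'\|_Q$.

The increments $(J_s-J_t)\zeta$ are likewise sums of at most two products, and $\psi\in C(H^1)\cap C^1(L^2)$. The same estimates therefore show that the difference quotients converge and that the derivatives are continuous, uniformly in $m$ and in $\|\zeta\|_Q,\|\zeta'\|_Q\le1$. So $K$ and $Y$ are $C^1$, with $\|\dot K\|_*+\|\dot Y\|_*\le C\|\dot\psi\|_2$. Also $\|\dot V\|_*\le C(\|\dot\varphi\|_2+|\dot\mu|)$ by (4). Now use (5) and $\|\psi_t\|_{H^2}\ge1$.

(c) Only $K$ and $K^*$ change $\mathcal N_b$, and $[K,\theta(\mathcal N_b)]=K\big(\theta(\mathcal N_b)-\theta(\mathcal N_b+1)\big)$.

(d) On $\{\mathcal N_b\le M\}$ we have $0\le1-\sqrt{1-n}\le\sqrt n\le\sqrt{M/N}$. Combine this with $\mathbf 1_{\mathcal N_b\le M}K=K\mathbf 1_{\mathcal N_b\le M-1}$ and the bounds on $K$ and $Y$. ∎

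Next we check that $\mathbb H_N$ generates the exact fluctuations.

**Lemma 4.** *Let $N<\infty$, $\Psi\in Q\cap\mathcal G^{(N)}$ and $u(t)=U_tW_t^*e^{-itH_N}\Psi$. Then $u\in C(Q)\cap C^1(Q^*)$ and $i\dot u=\mathbb H_Nu$.*

*Proof.* By the spectral theorem, $\Psi_t=e^{-itH_N}\Psi$ lies in $C(Q)\cap C^1(Q^*)$. The maps $U_t$, $W_t$ and their adjoints are strongly continuous on $Q$, by (5) and the shift formula $W^*a_kW=a_k+\sqrt N\varphi(k)$. Hence $u\in C(Q)$. For $\eta\in Q$, the vector $W_tU_t^*\eta=U_t^*W_t\eta$ lies in $C(Q)\cap C^1(\mathcal G)$. So we may differentiate $\langle\eta,u(t)\rangle=\langle W_tU_t^*\eta,\Psi_t\rangle$ by (C). This justifies the following computation with forms.

Write $\phi(g)=a(g)+a^*(g)$. The Weyl relations and (1) give
$$W^*H_NW=\sum_j\big(-\Delta_j+\Phi_\varphi(x_j)+N^{-1/2}\widehat\Phi(x_j)\big)+\mathcal N_a+\sqrt N\phi(\varphi)+N\|\varphi\|_2^2,$$
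$$iW^*\dot W=\sqrt N\phi(i\dot\varphi)-N\operatorname{Im}\langle\varphi,\dot\varphi\rangle=\sqrt N\phi(\varphi+\sigma)+N\|\varphi\|_2^2+N\mu .$$
The generator of $W_t^*\Psi_t$ is the difference of these two expressions, namely
$$d\Gamma(h)+\mathcal N_a+I,\qquad I=N^{-1/2}\sum_j\big(\widehat\Phi(x_j)-\phi(\sigma)\big).$$

Since $i\dot q=[h,q]$ and $i\partial_t\langle\psi|=-\langle\psi|h$, differentiating (2) gives
$$i\dot U=d\Gamma(h)\,U-U\,d\Gamma(h).$$
Now apply (D) to $O=G_k-\sigma(k)$ and to $O^*$, which are the coefficients of $a_k^*$ and $a_k$ in $\widehat\Phi-\phi(\sigma)$. Integrate over $k$, as Lemma 2 permits. Using $d\Gamma(q)U=\mathcal N_bU$, we obtain
$$UI=\big(K\sqrt{1-n}+\sqrt{1-n}\,K^*+\sqrt n\,Y\big)U .$$
Together these identities give $i\dot u=\mathbb H_Nu$. The right side is continuous in $Q^*$ by Lemma 3. ∎

## 4. The energy bound

**Proposition 5.** *The vector $u$ of Lemma 4 satisfies $\|u(t)\|_Q^2\le3e^{CF(t)}\|u(0)\|_Q^2$.*

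*Proof.* We first justify the identity
$$\frac d{dt}\langle u,\mathbb H_Nu\rangle=\langle u,\dot{\mathbb H}_Nu\rangle. \tag{10}$$
The average $u_\delta(t)=\delta^{-1}\int_t^{t+\delta}u(s)\,ds$ lies in $C^1(Q)$. By Lemmas 4 and 3(b), $i\dot u_\delta=\mathbb H_Nu_\delta+r_\delta$ with $\|r_\delta\|_{Q^*}=O(\delta)$, locally uniformly in $t$. Since $\operatorname{Re}\langle\dot u_\delta,i\dot u_\delta\rangle=0$,
$$\frac d{dt}\langle u_\delta,\mathbb H_Nu_\delta\rangle=\langle u_\delta,\dot{\mathbb H}_Nu_\delta\rangle-2\operatorname{Re}\big\langle u(t+\delta)-u(t),\,\delta^{-1}r_\delta\big\rangle .$$
The last term tends to zero locally uniformly, because $u\in C(Q)$. Integrating and letting $\delta\to0$ proves (10).

Let $E(t)=\langle u,(\mathbb H_N+\lambda^2(\mathcal N_b+1))u\rangle$. On $u$, the operator $\mathcal N_b+1$ agrees with the bounded operator $\theta=\min(\mathcal N_b,N)+1$. By (10) and Lemma 3(a)–(c),
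$$\dot E=\langle u,\dot{\mathbb H}_Nu\rangle+\lambda^2\langle u,i[\mathbb H_N,\theta]u\rangle\le C\|\psi_t\|_{H^2}\,E .$$
Grönwall's lemma and Lemma 3(a) finish the proof. ∎

## 5. Proof of Theorem 1

Consider the exact fluctuation vectors
$$\chi_N(t)=U_tW_t^*e^{-itH_N}W_0U_0^*\chi\in\mathcal G_{\perp\psi_t}.$$
They solve $i\dot\chi_N=\mathbb H_N\chi_N$ with $\chi_N(0)=\mathbf 1_{\mathcal N_b\le N}\chi$. By Proposition 5,
$$\|\chi_N(t)\|_Q^2\le B(t):=3e^{CF(t)}\|\chi\|_Q^2\qquad\text{for all }N. \tag{11}$$

**The sequence is Cauchy.** Let $1\le M\le N\le N'<\infty$, and put
$$z=\chi_N-\chi_{N'},\qquad w=(1-\mathcal N_b/M)_+ .$$
Then $wz(0)=0$ and $i\dot z=\mathbb H_Nz+(\mathbb H_N-\mathbb H_{N'})\chi_{N'}$. By Lemma 3(c), (d) and (11),
$$\frac d{dt}\langle z,wz\rangle=\langle z,i[\mathbb H_N,w]z\rangle+2\operatorname{Im}\langle z,w(\mathbb H_N-\mathbb H_{N'})\chi_{N'}\rangle\le C\Big(\frac1M+\sqrt{\frac MN}\Big)B(t). \tag{12}$$
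Since $1\le w+\mathcal N_b/M$, it follows that
$$\|z(t)\|^2\le\langle z(t),wz(t)\rangle+\frac{\|z(t)\|_Q^2}{M}\le C(1+t)\Big(\frac1M+\sqrt{\frac MN}\Big)B(t).$$
Choose $M=N^{1/3}$ and use $t\le F(t)$. This gives
$$\|\chi_N(t)-\chi_{N'}(t)\|\le Ce^{CF(t)}N^{-1/6}\|\chi\|_Q . \tag{13}$$

**The limit is the Bogoliubov solution.** By (13), $\chi_N$ converges in $\mathcal G$, locally uniformly in $t$, to a continuous function $\chi_B$. We have $\chi_B(0)=\chi$, and $\chi_B(t)\in\mathcal G_{\perp\psi_t}$ because this subspace is closed. By (11), $\chi_N(t)\rightharpoonup\chi_B(t)$ weakly in $Q$, and $\|\chi_B(t)\|_Q^2\le B(t)$.

Let $\eta\in Q$ have finitely many nonzero sectors. In the identity
$$\langle\eta,\chi_N(t)\rangle=\langle\eta,\chi_N(0)\rangle-i\int_0^t\langle\eta,\mathbb H_N(s)\chi_N(s)\rangle\,ds,$$
Lemma 3(d) lets us replace $\mathbb H_N$ by $\mathbb H_\infty$, with error $O(N^{-1/2})$. We then pass to the limit by weak convergence and dominated convergence. Such $\eta$ are dense in $Q$, so $\chi_B$ solves (3).

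The solution is unique. Indeed, by (C), the difference $v$ of two solutions satisfies $\frac d{dt}\|v\|^2=2\operatorname{Im}\langle v,\mathbb H_\infty v\rangle=0$.

**Conclusion.** We have
$$e^{-itH_N}W_0U_0^*\chi-W_tU_t^*\chi_B(t)=W_tU_t^*\big(\chi_N(t)-\chi_B(t)\big),$$
and $\|W_tU_t^*\|\le1$. Letting $N'\to\infty$ in (13) proves the theorem, since $\lambda$ depends only on $\mathcal E$. ∎

## 6. Reduced densities

Proposition 5 also gives [L, Theorem 1.1], now for data in $H^2\times L^2$. Let $\Psi\in Q\cap\mathcal G^{(N)}$ be normalized, and let $\gamma_t$ be the one-particle density matrix of $\Psi_t=e^{-itH_N}\Psi$, with trace one. Put $R=(1-\Delta)^{1/2}$, $P_t=1-q_t$ and
$$\alpha_t=\operatorname{Tr}(Rq_t\gamma_tq_tR),\qquad \varepsilon_t=\alpha_t+N^{-1}\|\mathcal N_a^{1/2}W_t^*\Psi_t\|^2+N^{-1}.$$

**Corollary 6.** *One has*
$$\varepsilon_t\le Ce^{CF(t)}\varepsilon_0,\qquad \operatorname{Tr}|R(\gamma_t-P_t)R|\le Ce^{CF(t)}\max(\varepsilon_0,\varepsilon_0^{1/2}).$$

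*Proof.* Let $u=U_tW_t^*\Psi_t$. By (D) with $O=q(1-\Delta)q$, we have $N\varepsilon_t=\langle u,(1+T+\mathcal N_a+\mathcal N_b)u\rangle$. So the first bound is Proposition 5.

For the second, write
$$\gamma-P=q\gamma q-\operatorname{Tr}(q\gamma)P+P\gamma q+q\gamma P .$$
After multiplication by $R$ on both sides, the first two terms have trace norm at most $C\alpha_t$. Each of the last two has trace norm at most $\|RP\gamma^{1/2}\|_{\rm HS}\|\gamma^{1/2}qR\|_{\rm HS}\le C\alpha_t^{1/2}$. Now use $\alpha_t\le\varepsilon_t$ and the first bound. ∎
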